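\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\mH}{\mathcal H}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dom}{\mathsf D}
\newcommand{\pd}{\partial}
\newcommand{\no}{{\scriptscriptstyle\perp}}
\newcommand{\ta}{{\scriptscriptstyle\parallel}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tN}{\widetilde N_*}
\newcommand{\oA}{\overline A}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Resolvent estimates and elliptic systems]
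{Resolvent estimates and solvability of non-smooth elliptic systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Auscher and Axelsson on $L_2$ boundary value problems for complex elliptic systems whose coefficients are Carleson perturbations of transversally independent ones. It covers the existence of traces, the control of the non-tangential maximal function by the square function, the stability of well-posedness for the Dirichlet, Neumann and regularity problems, and the further regularity of solutions. As in the original proof, the one deep input is the quadratic estimate for an operator $DB_0$ on the boundary.

The main point is that a solution can be recovered from its conormal gradient by one integration against a rational function of $DB_0$. In the resulting formula, the perturbation contributes an integral which converges absolutely at almost every boundary point. The further regularity follows from an energy inequality, and its upper bounds hold without smallness of the perturbation.
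\end{abstract}

\maketitle

\section{Introduction}

This article concerns weak solutions $u:\R^{1+n}_+\to\C^m$, $n,m\ge1$, of
\begin{equation}\label{eq:div}
  \divv_{t,x}A(t,x)\nabla_{t,x}u=0,
\end{equation}
where the bounded complex coefficients $A$ are close, in a Carleson sense, to coefficients $A_0(x)$ that do not depend on $t$. Our purpose is to give a short and complete proof of the two main theorems of Auscher and Axelsson~\cite{AA}, which we recall in Section~\ref{sec:results}.

For real equations, such perturbations were studied by Dahlberg~\cite{D}, by Fefferman, Kenig and Pipher~\cite{FKP} and by Kenig and Pipher~\cite{KP}, using the maximum principle and harmonic measure. For complex systems the starting point is different. Following Auscher, Axelsson and Hofmann~\cite{AAH}, Auscher, Axelsson and McIntosh~\cite{AAM} wrote the $t$-independent system as $\pd_tf+DB_0f=0$. The operator $DB_0$ satisfies the quadratic estimate of Axelsson, Keith and McIntosh~\cite{AKM}, an extension of the solution of the Kato problem~\cite{AHLMT}.

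The passage from there to $t$-dependent coefficients is the subject of \cite{AA}. That proof constructs two integral operators, one from $DB_0$ and one from $B_0D$, and develops an operational calculus for the singular one. It then establishes a representation formula in each of two classes of solutions, through limits of truncations. The maximal estimate for the Dirichlet problem is a further step, which uses \v Sne\u\i berg's stability theorem and tent space duality. The regularity results come from differentiating the singular integral. The method was carried over to the ball in \cite{AR} and to degenerate systems in \cite{ARR}. Layer potentials give another approach when De Giorgi--Nash--Moser bounds are available~\cite{HMM}. For recent estimates of the integral operators themselves, see \cite{HR2,AHLR}.

Two ingredients of that proof have since been simplified, and we use both ideas. First, Auscher and Axelsson showed in \cite{AA2} that weighted maximal regularity follows from the unweighted theorem of de Simon~\cite{dS} by commuting with the weight, a device going back to Stein~\cite{S57}. Proposition~\ref{prop:S} is a version of their argument, including their subtraction at the endpoint. Second, on the range of $D$ the Sobolev inequality gives $L_p$--$L_2$ bounds for functions of $DB_0$; see Ros\'en~\cite{R}, Stahlhut~\cite{St} and Frey, McIntosh and Portal~\cite{FMP}. Lemma~\ref{lem:res} is a bound of this kind, proved with the exponential weights familiar from Combes--Thomas and Davies--Gaffney estimates. The first order reduction is from \cite{AAM}, and the spaces and basic lemmas of Section~\ref{sec:spaces} are from \cite{AA}. We include proofs of all of these.

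The following three points are, to our knowledge, new.
\begin{itemize}
\item The \emph{a priori} theory of the Dirichlet problem, maximal estimate included, follows from one identity for resolvents and one duality argument. It needs no singular integral, no semigroup and no representation theorem.
\item The three perturbation results are one lemma. The lemma compares the two solution spaces directly and does not need a description of either.
\item The further regularity follows from the same energy inequality that gives de Simon's estimate. This also removes the smallness hypothesis from the upper bounds.
\end{itemize}
Apart from the quadratic estimate (Theorem~\ref{thm:Q}), which concerns only $t$-independent coefficients and is equally an input in \cite{AA}, we use only textbook results.

\section{Statement of results}\label{sec:results}

We write $\pd_0=\pd_t$, $\nabla=\nabla_{t,x}$ and $f_t=f(t,\cdot)$. A vector $v\in\C^{(1+n)m}$ has a normal part $v_\no\in\C^m$ and a tangential part $v_\ta\in\C^{nm}$. The norm and inner product of $L_2=L_2(\R^n)$, for functions with values in any of these spaces, are $\|\cdot\|$ and $(\cdot,\cdot)$. Let
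$$
  \mH:=\{h\in L_2(\R^n;\C^{(1+n)m}):\ \curl_xh_\ta=0\}.
$$
Throughout, $A$ is a bounded measurable matrix function which is \emph{strictly accretive on $\mH$}: there is $\kappa>0$ such that $\re(A_th,h)\ge\kappa\|h\|^2$ for all $h\in\mH$ and a.e.\ $t>0$.

\begin{defn}
Fix $c_0>1$ and $c_1>0$, and let $W(t,x):=(t/c_0,c_0t)\times B(x,c_1t)$. Set
\begin{gather*}
  \tN f(x):=\sup_{t>0}t^{-(1+n)/2}\|f\|_{L_2(W(t,x))},\\
  \|\E\|_C^2:=\sup_Q\frac1{|Q|}\iint_{(0,\ell(Q))\times Q}
  \|\E\|_{L_\infty(W(t,x))}^2\frac{dt\,dx}t,
\end{gather*}
where $Q$ runs over the cubes of $\R^n$. The spaces $\mX$, $\mY$ and $\mY^*$ are defined by the norms
$$
  \|f\|_\mX:=\|\tN f\|,\qquad
  \|f\|_\mY^2:=\int_0^\infty\|f_t\|^2\,t\,dt,\qquad
  \|f\|_{\mY^*}^2:=\int_0^\infty\|f_t\|^2\frac{dt}t.
$$
A weak solution $u\in W^{1,\loc}_2(\R^{1+n}_+;\C^m)$ of \eqref{eq:div} is an \emph{$\mX$-solution} if $\nabla u\in\mX$, and a \emph{$\mY$-solution} if $\nabla u\in\mY$. We also write $[f]_t^2:=t^{-1}\int_t^{2t}\|f_s\|^2ds$.
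\end{defn}

We assume that $A_0$ is a measurable $t$-independent matrix function with
$$
  \delta:=\|A-A_0\|_C<\infty,
$$
and we put $\delta_i:=\|t\pd_iA\|_C\in[0,\infty]$ for $i=0,\dots,n$. Implicit constants and smallness thresholds depend only on $n$, $m$, $\kappa$, $\|A\|_\infty$, $c_0$ and $c_1$. In the parts labelled (ii) they depend also on the norm of the solution operator for $A_0$.

\begin{thm}\label{thm:N}
\begin{itemize}
\item[\rm(i)] \emph{Traces.} If $u$ is an $\mX$-solution and $g=\nabla u$, then there is $g_0\in L_2$ with
$$
  \lim_{t\to0}[g-g_0]_t=0=\lim_{t\to\infty}[g]_t,\qquad \|g_0\|\lesssim\|g\|_\mX.
$$

\item[\rm(ii)] \emph{Well-posedness.} Call the Neumann problem well-posed if for every $\varphi\in L_2(\R^n;\C^m)$ there is an $\mX$-solution, unique modulo constants, with $(A_0g_0)_\no=\varphi$. If it is well-posed for $A_0$ and $\delta$ is small enough, then it is well-posed for $A$, and
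$$
  \|g\|_\mX\approx\|g_0\|\approx\|\varphi\|.
$$
The same holds for the regularity problem, in which $(g_0)_\ta=\varphi$ is prescribed with $\varphi\in L_2(\R^n;\C^{nm})$ and $\curl_x\varphi=0$.

\item[\rm(iii)] \emph{Further regularity.} Let $g$ be as in {\rm(i)} and suppose that $\delta_0<\infty$. Then $t\mapsto g_t$ is continuous into $L_2$, with limits $g_0$ at $0$ and $0$ at $\infty$, and
\begin{align*}
  \|\pd_tg\|_\mY+\sup_{t>0}\|g_t\|&\lesssim(1+\delta+\delta_0)\|g\|_\mX,\\
  \|\pd_ig\|_\mY&\lesssim(1+\delta+\delta_0+\delta_i)\|g\|_\mX
  \qquad\text{if }\delta_i<\infty.
\end{align*}
Conversely, $\|g\|_\mX\lesssim\sup_t\|g_t\|$ if $\delta$ is small, $\|g\|_\mX\lesssim\|\pd_tg\|_\mY$ if $\delta+\delta_0$ is small, and $\|g\|_\mX\lesssim\|\nabla_xg\|_\mY$ if $\delta+\delta_0+\dots+\delta_n$ is small.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:D}
\begin{itemize}
\item[\rm(i)] \emph{Traces and maximal estimates.} Every $\mY$-solution can be written uniquely as $u=\hat u+c$ with $\hat u\in C(\R_+;L_2)$ and $c\in\C^m$. In $L_2$, $\hat u_t$ tends to a limit $\hat u_0$ as $t\to0$ and to $0$ as $t\to\infty$, and
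$$
  \|\tN\hat u\|+\sup_{t>0}\|\hat u_t\|\lesssim(1+\delta)\|\nabla u\|_\mY.
$$

\item[\rm(ii)] \emph{Well-posedness.} Call the Dirichlet problem well-posed if for every $\varphi\in L_2(\R^n;\C^m)$ there is a unique $\mY$-solution with $\hat u_0+c=\varphi$. If it is well-posed for $A_0$ and $\delta$ is small enough, then it is well-posed for $A$, and
$$
  \|\tN u\|\approx\sup_{t>0}\|u_t\|\approx\|\nabla u\|_\mY\approx\|\varphi\|.
$$
\end{itemize}
\end{thm}

These are the theorems of \cite[Section 2]{AA}, with two differences. We display the dependence on $\delta$ and $\delta_i$; the factor $1+\delta$ in Theorem~\ref{thm:D}(i) is implicit in the proof in \cite{AA}. Also, all of Theorem~\ref{thm:N}(iii) is stated there for small $\delta$ only.

\section{Road map to the proofs}

The conormal gradient $f$ of a solution satisfies an equation
$$
  \pd_tf+Tf=TG
$$
in $\mH$, where $T$ is the restriction of $DB_0$ and $G$ is the error caused by $A-A_0$. Section~\ref{sec:two} contains the two basic estimates: a pointwise bound for $R_t=(I+itT)^{-1}$, and an energy inequality. In Section~\ref{sec:int} we use the second to construct a particular solution for a given $G$. Subtracting it from $f$ leaves a solution for $A_0$. This gives the traces of $\mX$-solutions and all three perturbation results (Section~\ref{sec:neu}).

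For the \emph{a priori} theory of $\mY$-solutions (Section~\ref{sec:dir}), we multiply the equation by $\chi(tT)$, where $\chi(z)=(1+z)/(1+z^2)$, and integrate. The reason for this choice is that $\chi$ is a combination of resolvents with $\chi(0)=\chi'(0)=1$. The outcome is
$$
  \hat u_t=(B_0R_th)_\no+\int_t^\infty(V_s)_\no\,ds+(\text{an element of }\mY^*),
$$
where $h\in\mH$ and $V$ comes from the perturbation. The first term is controlled by the resolvent bound. The same bound, in dual form, shows that $\int_0^\infty|(V_s)_\no|\,ds$ belongs to $L_2$. This one function dominates the second term for all $t$, so no maximal truncation has to be estimated.

\section{Function spaces}\label{sec:spaces}

We denote by $X$, $Y$, $Y^*$ the closed subspaces of $\mH$-valued functions in $\mX$, $\mY$, $\mY^*$, and by $M$ the Hardy--Littlewood maximal operator on $\R^n$. Note that $\|tf\|_{\mY^*}=\|f\|_\mY$, and that $[f]_t\to0$ at both $0$ and $\infty$ if $f\in\mY^*$. We shall use Hilbert's inequality: a kernel of norm at most $1/(t+s)$ defines a bounded operator on $L_2(\R_+;\mH)$.

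\begin{lem}\label{lem:spaces}
\begin{itemize}
\item[\rm(i)] $\sup_t[f]_t\lesssim\|f\|_\mX\lesssim\|f\|_{\mY^*}$.
\item[\rm(ii)] $\|\E\|_\infty\lesssim\|\E\|_C$ and $\|\E f\|_{\mY^*}\lesssim\|\E\|_C\|f\|_\mX$.
\item[\rm(iii)] If $w\in L_2^\loc(\R_+;L_2)$ and $\pd_tw\in\mY$, then $w\in C(\R_+;L_2)$, and for all $h\in L_2$
$$
  \|w_t-h\|\le[w-h]_t+\|1_{(t,2t)}\pd_tw\|_\mY.
$$
Thus bounds and limits for the averages of $w$ hold for $w_t$ itself.
\end{itemize}
\end{lem}

\begin{proof}
(i) Integrate in $x$ the inequalities
$$
  t^{-1-n}\iint_{W(t,x)}|f|^2\le\tN f(x)^2\lesssim\iint_{|y-x|<c_0c_1s}|f(s,y)|^2\frac{ds\,dy}{s^{1+n}}.
$$

(ii) At a Lebesgue point $(s,y)$ we have $|\E(s,y)|\le\|\E\|_{L_\infty(W(t,x))}$ whenever $(s,y)\in W(t,x)$. These $(t,x)$ form a set of $dt\,dx/t$-measure $\approx s^n$ inside a Carleson box of side $\approx s$, which gives the first bound.

For the second, let $F(t,x)$ be $t^{-1-n}$ times the integral of $|f|^2$ over $(t/c_0,c_0t)\times B(x,c_1t/2)$. Then $F(t,x)\le\tN f(z)^2$ if $|x-z|<c_1t/2$. By Fubini's theorem and Carleson's embedding theorem \cite[Chapter II, \S2]{S93},
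$$
  \|\E f\|_{\mY^*}^2\lesssim\iint F(t,x)\,\|\E\|^2_{L_\infty(W(t,x))}\frac{dt\,dx}t
  \lesssim\|\E\|_C^2\|\tN f\|^2.
$$

(iii) For $t<s<2t$, Cauchy--Schwarz gives $\|w_t-w_s\|\le\|1_{(t,2t)}\pd_tw\|_\mY$. Average in $s$.
\end{proof}

The matrix $A_0$ is bounded and strictly accretive on $\mH$, with the same constants as $A$. Indeed, $\int_0^1\int_{|x|<j}|A_t-A_0|^2\,dx\,dt/t$ is finite for each $j$. So we can choose $t_j$, outside any given null set, with $\int_{|x|<j}|A_{t_j}-A_0|^2dx<2^{-j}$. Then $A_{t_j}\to A_0$ a.e., and dominated convergence applies.

\section{The first order system}

The operator
$$
  D:=\begin{bmatrix}0&\divv_x\\-\nabla_x&0\end{bmatrix}
$$
is self-adjoint in $L_2$, and the closure of its range is $\mH$. On $\mH$ we have $D^2=-\Delta_x$, so $\|Dh\|=\|\nabla_xh\|$ there. Let $\PP$ be the orthogonal projection onto $\mH$, so that $D\PP=D$. Every purely normal field in $L_2$ lies in $\mH$, and hence $(\PP h)_\no=h_\no$.

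Testing accretivity on normal fields gives $\re A_{\no\no}\ge\kappa$ a.e. We may therefore define
$$
  \oA:=\begin{bmatrix}A_{\no\no}&A_{\no\ta}\\0&I\end{bmatrix},\qquad
  B:=\begin{bmatrix}I&0\\A_{\ta\no}&A_{\ta\ta}\end{bmatrix}\oA^{-1},
$$
and likewise $\oA_0$ and $B_0$. If $f=\oA g$, then $f=((Ag)_\no,g_\ta)$ and $Bf=(g_\no,(Ag)_\ta)$. Thus $\oA_t$ is an automorphism of $\mH$ and $\re(B_tf,f)=\re(A_tg,g)$, so $B$ is strictly accretive on $\mH$. Moreover, the equations $\divv_{t,x}Ag=0$ and $\curl_{t,x}g=0$ become $\curl_xf_\ta=0$ and
\begin{equation}\label{eq:ode}
  \pd_tf+DBf=0.
\end{equation}
Curl-free fields on $\R^{1+n}_+$ are gradients. Hence the map from $u$ to its \emph{conormal gradient} $f=\oA\nabla u$ identifies $\mX$-solutions modulo constants with the space $X_A$ of distributional solutions of \eqref{eq:ode} in $X$. In the same way, $\mY$-solutions correspond to $Y_A\subset Y$. Both subspaces are closed, since $X$ and $Y$ embed continuously in $L_2^\loc(\R_+;\mH)$.

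Put $\E:=B_0-B$. From the definitions we have, pointwise,
\begin{equation}\label{eq:pointwise}
  |\E|+|\oA^{-1}-\oA_0^{-1}|\lesssim|A-A_0|,\qquad
  |\pd_iB|+|\pd_i\oA^{\pm1}|\lesssim|\pd_iA|.
\end{equation}
In particular $\|\E\|_C\lesssim\delta$. The operator $b:=\PP B_0|_\mH$ is strictly accretive, and hence invertible, on $\mH$. Define
$$
  T:=Db,\qquad T':=Db^*,\qquad \Pi:=b^{-1}\PP.
$$
Then $T$ and $T'$ are the restrictions of $DB_0$ and $DB_0^*$ to $\mH$, and
\begin{equation}\label{eq:adj}
  (T')^*=bTb^{-1},\qquad T^*=b^*T'(b^*)^{-1}.
\end{equation}
Since $D=DB_0\Pi$, equation \eqref{eq:ode} is the case $G=\Pi\E f$ of
\begin{equation}\label{eq:inhom}
  \pd_tf+Tf=TG.
\end{equation}
For $f,G\in L_2^\loc(\R_+;\mH)$ we understand \eqref{eq:inhom} in the sense of distributions. That is, for all $\eta\in C_0^\infty(\R_+)$,
\begin{equation}\label{eq:weak}
  \int\eta(G-f)\,dt\in\dom(T)\qquad\text{and}\qquad T\int\eta(G-f)\,dt=-\int\eta'f\,dt.
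\end{equation}

The following result is due to Axelsson, Keith and McIntosh \cite[Theorem 3.1]{AKM}; see \cite{elAAM} for a direct proof in this form. It applies to $T'$ as well as to $T$.

\begin{thm}\label{thm:Q}
The operator $T$ is densely defined, injective and bisectorial in $\mH$. There is $\nu<\pi/2$ such that $T$ has a bounded holomorphic functional calculus on the double sector $S=\{z\ne0:|\arg(\pm z)|<\nu\}$. If $\psi$ is holomorphic on $S$ and $|\psi(z)|\lesssim\min(|z|,|z|^{-1})$, then
$$
  \|\psi(tT)h\|_{\mY^*}\lesssim\|h\|,\qquad h\in\mH.
$$
The reverse inequality holds if $\psi$ vanishes identically on neither half of $S$.
\end{thm}

Let $E^\pm$ be the spectral projections for the two halves of $S$. Put $\Lambda:=T(E^+-E^-)$ and $R_t:=(I+itT)^{-1}$. By the functional calculus, $\|\Lambda^je^{-t\Lambda}\|\lesssim t^{-j}$ for $j=0,1,2$, and $e^{-t\Lambda}$ and its adjoint tend strongly to $I$ as $t\to0$ and to $0$ as $t\to\infty$. Theorem~\ref{thm:Q} gives
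\begin{equation}\label{eq:Q1}
  \|Te^{-t\Lambda}h\|_\mY\approx\|h\|,\qquad
  \|(e^{-t\Lambda}-R_t)h\|_{\mY^*}\lesssim\|h\|.
\end{equation}
By duality and \eqref{eq:adj}, it also gives
\begin{equation}\label{eq:Q2}
  \Big\|\int_0^\infty\psi(sT)G_s\frac{ds}s\Big\|\lesssim\|G\|_{\mY^*},\qquad G\in Y^*.
\end{equation}
Applying this to truncations of $G$ shows that the improper integral converges in norm.

Finally, apply $R_1$ to \eqref{eq:weak}. As $TR_1$ is bounded, a solution of \eqref{eq:inhom} satisfies
\begin{equation}\label{eq:strong}
  R_1f\in W_2^{1,\loc}(\R_+;\mH),\qquad \pd_tR_1f=TR_1(G-f).
\end{equation}

\section{Resolvent and energy estimates}\label{sec:two}

\begin{lem}\label{lem:res}
Let $k$ be a measurable $\mH$-valued function on $\R_+$ with $|k_t(x)|\le a(x)$ for a.e.\ $(t,x)$. Then $\|R_{\pm t}k_t\|_\mX\lesssim\|a\|$. The same holds for the resolvents of $T'$.
\end{lem}

\begin{proof}
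Let $p:=2n/(n+1)$. As $p<2$, $M$ is bounded on $L_{2/p}$. So it suffices to prove, for $h\in\mH$ and real $s\ne0$, that
$$
  \Big(|s|^{-n}\int_{B(x,c_0c_1|s|)}|R_sh|^2\Big)^{1/2}\lesssim M(|h|^p)(x)^{1/p}.
$$
Translations and dilations do not change the constants of $B_0$, so we may take $x=0$ and $s=\pm1$.

We first note that, for $y,h_1,h_2\in L_2$,
\begin{equation}\label{eq:res}
  y+isD(B_0y+h_2)=h_1\quad\Longrightarrow\quad\|y\|\lesssim\|h_1\|+\|h_2\|.
\end{equation}
Indeed, with $w:=B_0y+h_2$, the function $z:=y-h_1=-isDw$ lies in $\mH$, and $\re(w,z)=0$ because $D$ is self-adjoint. Thus $\re(B_0z,z)=-\re(B_0h_1+h_2,z)$, and accretivity bounds $z$.

Now take $y:=R_sh$, $h_1:=(I-\Delta_x)^{-1}h\in\mH$ and $h_2:=isDh_1$. Since $h=h_1+D^2h_1$, these satisfy the equation in \eqref{eq:res}. Multiply it by $\rho(x):=e^{-\theta|x|}$. Then $\rho y$ and $\rho h_2$ satisfy the same equation, with right hand side $\rho h_1+is[D,\rho]w$, and $|[D,\rho]w|\lesssim\theta\rho(|y|+|h_2|)$. Fixing $\theta\le1/4$ small enough, we deduce from \eqref{eq:res} that
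$$
  \|\rho y\|\lesssim\|\rho h_1\|+\|\rho h_2\|.
$$
The Bessel kernel of $(I-\Delta_x)^{-1}$ and its gradient are $O(|x|^{1-n}e^{-|x|/2})$. Therefore $\rho(|h_1|+|h_2|)\lesssim\Gamma*(\rho|h|)$, where $\Gamma(x):=|x|^{1-n}e^{-|x|/4}$. We have $\Gamma\in L_r$ for $r=2n/(2n-1)$, and $1/r+1/p=3/2$. Young's inequality now gives
$$
  \|\rho y\|\lesssim\|\rho h\|_{L_p}\lesssim M(|h|^p)(0)^{1/p}.\qedhere
$$
\end{proof}

Taking $k_t=h$ and using \eqref{eq:Q1} and Lemma~\ref{lem:spaces}(i), we recover the known bound
\begin{equation}\label{eq:NT}
  \|R_th\|_\mX+\|e^{-t\Lambda}h\|_\mX\lesssim\|h\|,\qquad h\in\mH.
\end{equation}

The second estimate is Caccioppoli's inequality, with a cutoff in $t$ only.

\begin{lem}\label{lem:energy}
Let $I$ be an open interval, and let $C_t$, $t\in I$, be a bounded measurable family of operators on $\mH$ with $\re(C_th,h)\ge\kappa'\|h\|^2$, where $\kappa'>0$. If $w$, $\pd_tw$ and $Dw$ belong to $L_2^\loc(I;\mH)$ and $\eta\in C_0^\infty(I)$, then, with norms in $L_2(I;\mH)$,
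$$
  \kappa'\|\eta Dw\|\le\|\eta(\pd_tw+C_tDw)\|+\|\eta'w\|.
$$
\end{lem}

\begin{proof}
Let $v:=\eta w$. By Plancherel's theorem in $t$ and the self-adjointness of $D$, we have $\re\int(\pd_tv,Dv)\,dt=0$. Hence $\kappa'\int\|Dv\|^2dt\le\re\int(\pd_tv+C_tDv,Dv)\,dt$, and Cauchy--Schwarz concludes.
\end{proof}

\section{Integration of the differential equation}\label{sec:int}

\begin{prop}\label{prop:S}
There are bounded operators $S_+$ on $Y$ and $S_-$ on $Y^*$ with the following properties. If $G\in Y$, then $S_+G$ solves \eqref{eq:inhom}. If $G\in Y^*$, then $e^{-t\Lambda}h_G+S_-G$ solves \eqref{eq:inhom}, where
$$
  h_G:=\int_0^\infty\Lambda e^{-s\Lambda}E^-G_s\,ds\in E^-\mH,\qquad\|h_G\|\lesssim\|G\|_{\mY^*}.
$$
\end{prop}

\begin{proof}
The bound for $h_G$ is a case of \eqref{eq:Q2}. Equation \eqref{eq:inhom} is preserved under limits in $L_2^\loc(\R_+;\mH)$. So by density we may assume that $G$ is continuous and compactly supported in $\R_+$, with values in $\dom(T)$. Then
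$$
  w_t:=\int_{-\infty}^te^{-(t-s)\Lambda}E^+G_s\,ds-\int_t^\infty e^{-(s-t)\Lambda}E^-G_s\,ds
$$
is a bounded classical solution of $\pd_tw+Tw=G$ on $\R$. Consequently $S_0G:=Tw$ solves \eqref{eq:inhom}. Apply Lemma~\ref{lem:energy} to $bw$, with $C_t=b$ and cutoffs $\eta(t/j)$, where $\eta(0)=1$. The last term in that lemma is $O(j^{-1/2})$, so $S_0$ is bounded on $L_2(\R_+;\mH)$.

The kernel of $S_0$ is $K(t,s)=\Lambda e^{-|t-s|\Lambda}E^\pm$ for $\pm(t-s)>0$. Let $S_\pm$ have the kernel
$$
  K_\pm(t,s):=K(t,s)-\Lambda e^{-(t+s)\Lambda}E^\pm.
$$
Then $S_0G=e^{-t\Lambda}h_G+S_-G$, while $S_0G-S_+G$ is of the form $e^{-t\Lambda}h$ with $h\in E^+\mH$, and so solves the homogeneous equation. It remains to prove boundedness.

For $\pm(t-s)>0$ we have $K_\pm(t,s)=\int_{|t-s|}^{t+s}\Lambda^2e^{-r\Lambda}E^\pm dr$. Together with the trivial bound for the other sign of $t-s$, this gives
$$
  \|K_\pm(t,s)\|\lesssim|t-s|^{-1}\min\big(1,(s/t)^{\pm1}\big).
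$$
The operator $t^{\pm1/2}S_\pm t^{\mp1/2}-S_0$ has the kernel
$$
  \big((t/s)^{\pm1/2}-1\big)K_\pm+(K_\pm-K).
$$
Both terms are $O(1/(t+s))$. For the first, use $|(t/s)^{1/2}-1|\le|t-s|/\max(s,\sqrt{st})$ and the same inequality with $t$ and $s$ exchanged. Hilbert's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:free}
If $f$ solves \eqref{eq:inhom} with $G=0$ and $\sup_t[f]_t<\infty$, then $f_t=e^{-t\Lambda}h$ for some $h\in E^+\mH$.
\end{lem}

\begin{proof}
By \eqref{eq:strong}, $y:=R_1f$ has a locally absolutely continuous version with $\pd_ty=-Ty$. The functions $e^{-(t-\tau)\Lambda}E^+y_\tau$ and $e^{-(\tau-s)\Lambda}E^-y_\tau$ have derivative zero for $s<\tau<t$, so
$$
  E^+y_t=e^{-(t-s)\Lambda}E^+y_s,\qquad E^-y_s=e^{-(t-s)\Lambda}E^-y_t.
$$
Choose $t_j\to\infty$ and $s_j\to0$ along which $y=R_1f$ and $f$ is bounded, and such that $f_{s_j}$ has a weak limit $h$. Taking weak limits with $t=t_j$ in the second identity gives $E^-y=0$. With $s=s_j$, the first then gives $y_t=R_1e^{-t\Lambda}E^+h$. As $R_1$ is injective, the lemma follows.
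\end{proof}

For $f$ in $Z=X$ or $Z=Y$, put $G:=\Pi\E f$ and define
$$
  Jf:=e^{-t\Lambda}h_G+S_-G\quad\text{if }Z=X,\qquad\quad Jf:=S_+G\quad\text{if }Z=Y.
$$
By Lemma~\ref{lem:spaces}, Proposition~\ref{prop:S} and \eqref{eq:NT}, we have $\|J\|_{Z\to Z}\lesssim\delta$. Since $Jf$ solves \eqref{eq:inhom},
\begin{equation}\label{eq:J}
  f\in Z_A\quad\Longleftrightarrow\quad f-Jf\in Z_{A_0}.
\end{equation}

\begin{lem}\label{lem:pert}
Let $\beta$ and $\beta_0$ be bounded linear maps from $Z_A$ and $Z_{A_0}$ into the same Banach space, with
$$
  \|\beta f-\beta_0(f-Jf)\|\lesssim\delta\|f\|_Z,\qquad f\in Z_A.
$$
If $\beta_0$ is bijective and $\delta$ is small enough, then $\beta$ is bijective and $\|f\|_Z\lesssim\|\beta f\|$.
\end{lem}

\begin{proof}
By the open mapping theorem, $\beta_0^{-1}$ is bounded. If $\|J\|\le1/2$, then \eqref{eq:J} shows that $(I-J)^{-1}$ maps $Z_{A_0}$ onto $Z_A$, with norm at most $2$. The map $\beta(I-J)^{-1}$ differs from $\beta_0$ by $O(\delta)$ in norm, so it is invertible by a Neumann series.
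\end{proof}

\section{The Neumann and regularity problems}\label{sec:neu}

\begin{proof}[Proof of Theorem~\ref{thm:N}{\rm(i)}]
Let $f=\oA g\in X_A$ and $G=\Pi\E f$. By \eqref{eq:J} and Lemma~\ref{lem:free}, $f-Jf=e^{-t\Lambda}h^+$ for some $h^+\in E^+\mH$. With $f_0:=h^++h_G$ and $r:=S_-G$, this reads
\begin{equation}\label{eq:rep}
  f=e^{-t\Lambda}f_0+r,\qquad\|r\|_{\mY^*}+\|E^-f_0\|\lesssim\delta\|f\|_\mX.
\end{equation}
Hence $[f-f_0]_t\to0$ as $t\to0$ and $[f]_t\to0$ as $t\to\infty$. Lemma~\ref{lem:spaces}(i) and \eqref{eq:NT} give
\begin{equation}\label{eq:trace}
  \|f_0\|\lesssim\|f\|_\mX\lesssim\|f_0\|+\delta\|f\|_\mX.
\end{equation}
By \eqref{eq:pointwise} and Lemma~\ref{lem:spaces}(ii), $g-\oA_0^{-1}f\in\mY^*$. So the assertions hold with $g_0:=\oA_0^{-1}f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}{\rm(ii)}]
The Neumann data are $\beta f:=(f_0)_\no=(A_0g_0)_\no$, and the regularity data are $\beta f:=(f_0)_\ta=(g_0)_\ta$. In each case, well-posedness means that $\beta$ maps $X_A$ bijectively onto the space of data. Let $\beta_0$ be the corresponding map for $A_0$. The traces of $f$ and $f-Jf$ differ by $h_G$, which has norm $\lesssim\delta\|f\|_\mX$. So Lemma~\ref{lem:pert} applies, and with part (i) it gives $\|\varphi\|\lesssim\|g_0\|\lesssim\|g\|_\mX\lesssim\|\varphi\|$.
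\end{proof}

\section{The Dirichlet problem}\label{sec:dir}

We use the rational functions
$$
  \chi(z):=\frac{1+z}{1+z^2},\qquad
  \psi(z):=\chi'(z)-\chi(z)=-\frac{z(3+2z+z^2)}{(1+z^2)^2},\qquad
  \sigma(z):=\frac{1-\chi(z)}z.
$$
The functions $z\chi(z)$, $z\psi(z)$, $\psi(z)/z$ and $\sigma(z)$ are bounded on $S$, and
$$
  \chi(sT)=\tfrac{1+i}2R_s+\tfrac{1-i}2R_{-s}.
$$
The next lemma is the key to the maximal estimate.

\begin{lem}\label{lem:key}
For $f\in Y$, let $V_s:=b\chi(sT)\Pi\E_sf_s$ and $a(x):=\int_0^\infty|(V_s)_\no(x)|\,ds$. Then, for all compact intervals $I\subset\R_+$,
$$
  \Big\|\int_IV_s\,ds\Big\|\lesssim\delta\|1_If\|_\mY,\qquad\text{and}\qquad\|a\|\lesssim\delta\|f\|_\mY.
$$
\end{lem}

\begin{proof}
By \eqref{eq:adj}, $b\chi(sT)b^{-1}=\chi(sT')^*$. Let $k$ be $\mH$-valued with $|k_s(x)|\le\gamma(x)$. Lemmas~\ref{lem:spaces}(ii) and \ref{lem:res} give
$$
  \int_I|(V_s,k_s)|\,ds=\int_I|(f_s,\E_s^*\chi(sT')k_s)|\,ds
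  \lesssim\delta\|1_If\|_\mY\|\chi(sT')k_s\|_\mX\lesssim\delta\|1_If\|_\mY\|\gamma\|.
$$
Taking $k$ independent of $s$ proves the first bound. For the second, given $0\le\gamma\in L_2$, let $k_s$ be the normal field $\gamma\,(V_s)_\no/|(V_s)_\no|$, set equal to $0$ where $(V_s)_\no=0$. It belongs to $\mH$, as all normal fields in $L_2$ do. As $I$ increases to $\R_+$, the left hand side increases to $\int a\gamma\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}{\rm(i)}]
Let $f=\oA\nabla u\in Y_A$ and $G=\Pi\E f\in Y$.

\emph{Step 1: a formula for $u$.} Define
$$
  z_t:=\int_t^\infty\big(\psi(sT)f_s+\chi(sT)G_s\big)\,ds,\qquad
  k_t:=t\sigma(tT)f_t-z_t.
$$
Apply \eqref{eq:Q2} to $sf_s$, and Lemma~\ref{lem:key} to the second term. They show that $z$ is continuous from $[0,\infty]$ into $\mH$, with $z_\infty=0$ and $\sup_t\|z_t\|\lesssim(1+\delta)\|f\|_\mY$. Also $\|k+z\|_{\mY^*}\lesssim\|f\|_\mY$.

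The operators $\chi(sT)(I+iT)$ are bounded and depend smoothly on $s>0$. So \eqref{eq:strong} and the product rule give
$$
  \pd_s\big(\chi(sT)f_s\big)=T\chi'(sT)f_s+T\chi(sT)(G_s-f_s)=T\big(\psi(sT)f_s+\chi(sT)G_s\big).
$$
The right hand side has norm $\lesssim\|f_s\|/s$, which is integrable at infinity, and $\|f_s\|$ has essential lower limit $0$ there. Integrating, and using that $T$ is closed, we find $\chi(tT)f_t=-Tz_t$ for a.e.\ $t$. Since $tT\sigma(tT)=I-\chi(tT)$, this means that $Tk=f$. Substituting $f=Tk$ in the right hand side of \eqref{eq:weak}, and cancelling the injective operator $T$, we conclude that
\begin{equation}\label{eq:k}
  Tk=f,\qquad\pd_tk=G-f.
\end{equation}
Put $\hat u:=-(bk)_\no=-(B_0k)_\no$. Then \eqref{eq:k} gives
$$
  \nabla_x\hat u=(DB_0k)_\ta=f_\ta=\nabla_xu,\qquad
  \pd_t\hat u=(B_0f-\E f)_\no=(Bf)_\no=\pd_tu.
$$
Hence $u=\hat u+c$. The decomposition is unique because $L_2$ contains no non-zero constant.

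\emph{Step 2: bounds and limits in $L_2$.} We have $\|\hat u-(bz)_\no\|_{\mY^*}+\|\pd_t\hat u\|_\mY\lesssim\|f\|_\mY$. So Lemma~\ref{lem:spaces}(iii) shows that $\hat u$ is continuous, satisfies the stated bound in $L_2$, and has the same limits as $(bz)_\no$. Thus $\hat u_t\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:u0}
  \hat u_0=(bh)_\no+\int_0^\infty(V_s)_\no\,ds,\qquad\text{where }h:=\int_0^\infty\psi(sT)f_s\,ds.
\end{equation}
By \eqref{eq:Q2}, $\|h\|\lesssim\|f\|_\mY$.

\emph{Step 3: the maximal estimate.} Write
$$
  \int_t^\infty\psi(sT)f_s\,ds-R_th
  =\int_t^\infty itR_tT\psi(sT)f_s\,ds-\int_0^tR_t\psi(sT)f_s\,ds.
$$
The two kernels have norms $O(t/s)$ and $O(s/t)$ respectively, since $z\psi(z)$, $\psi(z)/z$ and $tTR_t$ are bounded. Now $(ts)^{-1/2}\min(t/s,s/t)\lesssim1/(t+s)$. By Hilbert's inequality, the left hand side therefore has $\mY^*$ norm $\lesssim\|f\|_\mY$. We arrive at
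$$
  \hat u_t=(B_0R_th)_\no+\int_t^\infty(V_s)_\no\,ds+q_t,\qquad\|q\|_{\mY^*}\lesssim\|f\|_\mY.
$$
In particular $|\hat u|\lesssim|R_th|+a+|q|$ a.e., with $a=a(x)$ as in Lemma~\ref{lem:key}. By Poincar\'e's inequality, the $L_2$ mean of $\hat u$ over $W(t,x)$ is controlled by its $L_1$ mean plus the $L_2$ mean of $t\nabla u$. Hence
$$
  \tN\hat u\lesssim\tN(R_th)+Ma+\tN q+\tN(t\nabla u).
$$
By \eqref{eq:NT}, Lemma~\ref{lem:key} and Lemma~\ref{lem:spaces}(i), the right hand side has $L_2$ norm $\lesssim(1+\delta)\|\nabla u\|_\mY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}{\rm(ii)}]
A trace in $L_2$ forces $c=0$. So well-posedness means that $\beta f:=\hat u_0$ maps $Y_A$ bijectively onto $L_2(\R^n;\C^m)$. The corresponding map $\beta_0$ for $A_0$ is given by \eqref{eq:u0} with $V=0$. Therefore
$$
  \beta f-\beta_0(f-Jf)=\Big(b\int_0^\infty\psi(sT)(Jf)_s\,ds\Big)_\no+\int_0^\infty(V_s)_\no\,ds.
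$$
By \eqref{eq:Q2} and Lemma~\ref{lem:key}, this has norm $\lesssim\delta\|f\|_\mY$. Lemma~\ref{lem:pert} gives well-posedness and $\|\nabla u\|_\mY\lesssim\|\varphi\|$. The other estimates follow from part (i), since $\|\varphi\|\le\sup_t\|u_t\|$ and $\|\varphi\|=\lim_{t\to0}[u]_t\lesssim\|\tN u\|$.
\end{proof}

\section{Further estimates}

\begin{proof}[Proof of Theorem~\ref{thm:N}{\rm(iii)}]
Let $f=\oA g$ and $b_t:=\PP B_t|_\mH$ for $t>0$, so that $\pd_tf+Db_tf=0$. If $\delta_i<\infty$, then \eqref{eq:pointwise} and Lemma~\ref{lem:spaces}(ii) give $|\pd_iB|\lesssim\delta_i/t$ and
\begin{equation}\label{eq:dB}
  \big\||\pd_iB|\,|f|\big\|_\mY+\big\||\pd_i\oA^{\pm1}|\,|f|\big\|_\mY\lesssim\delta_i\|f\|_\mX.
\end{equation}
By the product rule, the $\mY$ norms of $\pd_if$ and $\pd_ig$ are then comparable up to an error $O(\delta_i\|f\|_\mX)$. So it suffices to prove the square function estimates for $f$.

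\emph{Step 1: local regularity.} For small $\tau>0$, let $w_t:=\tau^{-1}\int_t^{t+\tau}b_sf_s\,ds$. Then
$$
  Dw=-\frac{f_{t+\tau}-f_t}\tau,\qquad
  \pd_tw+b_{t+\tau}Dw=\frac{b_{t+\tau}-b_t}\tau f_t.
$$
Since $b_t$ is locally Lipschitz, Lemma~\ref{lem:energy} bounds $Dw$ in $L_2^\loc(\R_+;\mH)$, uniformly in $\tau$. Hence $\pd_tf\in L_2^\loc(\R_+;\mH)$.

\emph{Step 2: the transversal derivative.} With $f_0$ and $r$ as in \eqref{eq:rep}, put $v:=e^{-t\Lambda}f_0$. Now let
$$
  w:=b_tf-bv=br-\PP\E f.
$$
Then $\|w\|_{\mY^*}\lesssim\delta\|f\|_\mX$ and $Dw=-\pd_tf-Tv$. Since $\pd_tw=\PP(\pd_tB)f+b_t\pd_tf+b\Lambda v$,
$$
  \pd_tw+b_tDw=\PP(\pd_tB)f+\PP\E Tv-2bTe^{-t\Lambda}E^-f_0.
$$
By \eqref{eq:dB}, \eqref{eq:Q1}, \eqref{eq:rep} and \eqref{eq:trace}, the right hand side has $\mY$ norm $\lesssim(\delta+\delta_0)\|f\|_\mX$. Apply Lemma~\ref{lem:energy} with $\eta=t^{1/2}\zeta_j$, where $\zeta_j\in C_0^\infty(\R_+)$, $0\le\zeta_j\le1$, $|t\zeta_j'|\lesssim1$ and $\zeta_j\to1$ pointwise. By Fatou's lemma,
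$$
  \|\pd_tf+Tv\|_\mY\lesssim(\delta+\delta_0)\|f\|_\mX.
$$
As $\|Tv\|_\mY\approx\|f_0\|$, this and \eqref{eq:trace} give
\begin{equation}\label{eq:dt}
  \|\pd_tf\|_\mY\lesssim(1+\delta+\delta_0)\|f\|_\mX,\qquad
  \|f\|_\mX\lesssim\|\pd_tf\|_\mY+(\delta+\delta_0)\|f\|_\mX.
\end{equation}
Both estimates involving $\pd_tg$ follow. Lemma~\ref{lem:spaces}(iii) and part (i) of the theorem now give the continuity of $g$, its limits, and the upper bound for $\sup_t\|g_t\|$. If $\delta$ is small, \eqref{eq:trace} gives $\|g\|_\mX\lesssim\|g_0\|\le\sup_t\|g_t\|$.

\emph{Step 3: the tangential derivatives.} For a.e.\ $t$ we have
\begin{equation}\label{eq:dx}
  \|\nabla_x(b_tf_t)\|=\|Db_tf_t\|=\|\pd_tf_t\|.
\end{equation}
Suppose that $\delta_i<\infty$ for some $i\ge1$, and let $\Delta_\tau$ be the difference quotient in $x_i$. It commutes with $\PP$, so
$$
  \Delta_\tau(b_tf_t)=\PP B_t(\cdot+\tau e_i)\Delta_\tau f_t+\PP(\Delta_\tau B_t)f_t.
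$$
The translates of $B_t$ are strictly accretive on $\mH$, with the same constant. Also $\Delta_\tau B_t\to\pd_iB_t$ boundedly and locally in measure as $\tau\to0$. Pairing with $\Delta_\tau f_t$ and letting $\tau\to0$, we obtain
$$
  \|\pd_if_t\|\lesssim\|\pd_tf_t\|+\|(\pd_iB_t)f_t\|.
$$
With \eqref{eq:dB} and \eqref{eq:dt}, this bounds $\|\pd_if\|_\mY$ as claimed. Finally, if all the $\delta_i$ are finite, \eqref{eq:dx} and \eqref{eq:dB} give
$$
  \|\pd_tf\|_\mY\lesssim\|\nabla_xf\|_\mY+(\delta_1+\dots+\delta_n)\|f\|_\mX.
$$
Inserting this in the second estimate of \eqref{eq:dt} proves the last assertion.
\end{proof}

\section{Miscellaneous remarks}

(i) Integral equations characterizing the solutions, as in \cite{AA}, come out as a by-product. By \eqref{eq:J} and Lemma~\ref{lem:free}, a function $f\in X$ solves \eqref{eq:ode} if and only if $f=e^{-t\Lambda}h+Jf$ for some $h\in E^+\mH$. Similarly, $f\in Y$ solves \eqref{eq:ode} if and only if $f=Te^{-t\Lambda}h+Jf$ for some $h\in E^+\mH$. Indeed, for an element of $Y_{A_0}$ the potential $k$ in \eqref{eq:k} solves $\pd_tk+Tk=0$ and has $\sup_t[k]_t<\infty$, so Lemma~\ref{lem:free} applies to $k$. The converse follows from \eqref{eq:Q1}.

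(ii) Lemma~\ref{lem:key} splits off from $u$ a part whose variation along vertical lines belongs to $L_2$. This is reminiscent of the approximation by functions of bounded variation in Hyt\"onen and Ros\'en~\cite{HR1}. Here only the vertical variation is needed, and the approximant is explicit.

\begin{thebibliography}{99}

\bibitem{AA} P. Auscher and A. Axelsson, Weighted maximal regularity estimates and solvability of non-smooth elliptic systems I. \emph{Invent. Math.} 184 (2011), 47--115.

\bibitem{AA2} P. Auscher and A. Axelsson, Remarks on maximal regularity. In \emph{Parabolic problems}, Birkh\"auser, 2011. arXiv:0912.4482.

\bibitem{AAH} P. Auscher, A. Axelsson and S. Hofmann, Functional calculus of Dirac operators and complex perturbations of Neumann and Dirichlet problems. \emph{J. Funct. Anal.} 255 (2008), 374--448.

\bibitem{elAAM} P. Auscher, A. Axelsson and A. McIntosh, On a quadratic estimate related to the Kato conjecture and boundary value problems. \emph{Contemp. Math.} 505 (2010), 105--129.

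\bibitem{AAM} P. Auscher, A. Axelsson and A. McIntosh, Solvability of elliptic systems with square integrable boundary data. \emph{Ark. Mat.} 48 (2010), 253--287.

\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and P. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\R^n$. \emph{Ann. of Math.} 156 (2002), 633--654.

\bibitem{AHLR} P. Auscher, H. Hou, E. Lorist and A. Ros\'en, Form domination and tent space estimates for operators on the half-space. arXiv:2609.29712.

\bibitem{AR} P. Auscher and A. Ros\'en, Weighted maximal regularity estimates and solvability of nonsmooth elliptic systems, II. \emph{Anal. PDE} 5 (2012), 983--1061.

\bibitem{ARR} P. Auscher, A. Ros\'en and D. Rule, Boundary value problems for degenerate elliptic equations and systems. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 951--1000.

\bibitem{AKM} A. Axelsson, S. Keith and A. McIntosh, Quadratic estimates and functional calculi of perturbed Dirac operators. \emph{Invent. Math.} 163 (2006), 455--497.

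\bibitem{D} B. Dahlberg, On the absolute continuity of elliptic measures. \emph{Amer. J. Math.} 108 (1986), 1119--1138.

\bibitem{dS} L. de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine. \emph{Rend. Sem. Mat. Univ. Padova} 34 (1964), 205--223.

\bibitem{FKP} R. Fefferman, C. Kenig and J. Pipher, The theory of weights and the Dirichlet problem for elliptic equations. \emph{Ann. of Math.} 134 (1991), 65--124.

\bibitem{FMP} D. Frey, A. McIntosh and P. Portal, Conical square function estimates and functional calculi for perturbed Hodge--Dirac operators in $L^p$. arXiv:1407.4774.

\bibitem{HMM} S. Hofmann, S. Mayboroda and M. Mourgoglou, Layer potentials and boundary value problems for elliptic equations with complex $L^\infty$ coefficients satisfying the small Carleson measure norm condition. \emph{Adv. Math.} 270 (2015), 480--564.

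\bibitem{HR1} T. Hyt\"onen and A. Ros\'en, Bounded variation approximation of $L_p$ dyadic martingales and solutions to elliptic equations. \emph{J. Eur. Math. Soc.} 20 (2018), 1819--1850.

\bibitem{HR2} T. Hyt\"onen and A. Ros\'en, Causal sparse domination of Beurling maximal regularity operators. arXiv:2108.10597.

\bibitem{KP} C. Kenig and J. Pipher, The Neumann problem for elliptic equations with non-smooth coefficients. \emph{Invent. Math.} 113 (1993), 447--509.

\bibitem{R} A. Ros\'en, Square function and maximal function estimates for operators beyond divergence form equations. arXiv:1211.6888.

\bibitem{St} S. Stahlhut, $L^p$--$L^q$ theory for holomorphic functions of perturbed first order Dirac operators. arXiv:1403.5368.

\bibitem{S57} E. M. Stein, Note on singular integrals. \emph{Proc. Amer. Math. Soc.} 8 (1957), 250--254.

\bibitem{S93} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}. Princeton University Press, 1993.

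\end{thebibliography}

\end{document}
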